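\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title[Entropy of Brody curves]{Entropy of Brody curves, rational curves and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of Brody curves in every K3 surface has positive
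topological entropy, although a very general K3 surface contains no compact curve.
We also prove that a projective manifold has finite entropy if and only if it
contains no rational curve.
\end{abstract}

\maketitle

\section{Main results}
\subsection{Entropy of the moduli space of Brody curves}
Let $X$ be a compact complex manifold with a Hermitian form $\omega$.
For a holomorphic map $f:\C\to X$, let $|df|^2$ be the density of $f^*\omega$ with respect to
the Lebesgue measure. For $c>0$ set
\[ \M_c(X):=\{f:\C\to X \mid f \text{ is holomorphic and } |df|\leq c\},\qquad \M(X):=\M_1(X). \]
The elements of $\M(X)$ are the Brody curves in $X$. These spaces are compact in the
compact-open topology, and $\C$ acts on them by translation.
On $\C P^N$ and its submanifolds we use the Fubini-Study form for which a line has area $1$.

Gromov \cite{Gromov} proposed to measure this dynamical system by its mean dimension.
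Tsukamoto \cite{T1} estimated the mean dimension by the mean energy, and the exact relation between
the two for $\C P^N$ was found by Matsuo-Tsukamoto \cite{MT} and Tsukamoto \cite{T3}.
A rational curve in $X$ makes the mean dimension positive (\cite[3.5.1]{Gromov}, \cite[Section 3]{T1}).
Gromov conjectured the converse for projective manifolds, and Liu-Wang-Wu \cite{LWW} recently proved it.

Mean dimension counts continuous parameters, and it does not see discrete ones.
In this paper we study the finer invariant which does.
Let $\#(\varepsilon,L)$ be the maximal number of Brody curves whose mutual sup-distances over the
square $[0,L]^2\subset\C$ are greater than $\varepsilon$. The \textit{topological entropy} of $\M(X)$ is
\[ h(\M(X):\C):=\lim_{\varepsilon\downarrow0}\,\limsup_{L\to\infty}\frac{\log\#(\varepsilon,L)}{L^2}. \]
Rescaling gives $h(\M_c(X):\C)=c^2h(\M(X):\C)$. Hence the positivity and the finiteness of the entropy
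depend only on the complex manifold $X$.
Positive mean dimension implies infinite entropy (Lindenstrauss-Weiss \cite{LW}), so
\begin{equation}\label{eq: rational}
 h(\M(X):\C)=\infty\quad\text{if $X$ contains a rational curve.}
\end{equation}
The question is what happens when there is no rational curve.

\begin{example}
If $X$ is hyperbolic, the action is trivial and the entropy is $0$.
If $X$ is a complex torus, its Brody curves are affine. Then $\#(\varepsilon,L)$ grows polynomially
in $L$, and the entropy is again $0$.
\end{example}

These examples suggest a strong form of Gromov's conjecture: a compact K\"ahler
manifold\footnote{Without the K\"ahler condition, even the statement on mean dimension fails
\cite[Section 6]{T2}.} without rational curves should have zero entropy.
Our main theorem shows that this is false.

\subsection{The case of K3 surfaces}
K3 surfaces are not assumed to be projective.

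\begin{theorem}\label{theorem: K3}
Every K3 surface $X$ satisfies
\[ h(\M(X):\C)>0. \]
\end{theorem}

A very general K3 surface has Picard number $0$. Therefore

\begin{corollary}
There is a compact K\"ahler surface which contains no compact curve and whose moduli space of
Brody curves has positive entropy.
\end{corollary}

The Brody curves are constructed near an elliptic K3 surface.
Let $X_0$ be a K3 surface with an elliptic fibration. Let $E$ be a smooth fiber, and let
$R_1,\dots,R_k$ $(k\geq1)$ be sections which meet $E$ at distinct points.
Let $\mathcal{X}=\{X_s\}_{s\in S}$ be the Kuranishi family of $X_0$, with a holomorphic family of
nowhere vanishing $2$-forms $\Omega_s$. We fix a smooth trivialization $\mathcal{X}\cong X_0\times S$, and we
write $\Omega_s(\gamma)$ for the period of $\Omega_s$ over $\gamma\in H_2(X_0;\R)$.

\begin{theorem}\label{theorem: local}
If $s$ is sufficiently close to $0$, $\Omega_s(R_j)\neq0$ for all $j$, and
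\begin{equation}\label{eq: balance}
 \Omega_s(E+p_1R_1+\cdots+p_kR_k)=0
\end{equation}
for some real numbers $p_1,\dots,p_k\in[1/4,3/4]$, then $h(\M(X_s):\C)>0$.
\end{theorem}

The numbers $p_j$ can be irrational, so no compact curve has to survive in $X_s$.
Theorem \ref{theorem: K3} follows because, by Verbitsky's theorem on the orbits of periods, every K3 surface
without rational curves is isomorphic to such an $X_s$.

The idea of Theorem \ref{theorem: local} is as follows. The universal cover $\C\to E$ meets $R_j$ along a
translate of a lattice. At each of these points we choose whether or not to attach a copy of $R_j$, and
then we deform the resulting nodal curve into $X_s$. The difficulty is that the effect of one choice
is not summable over the plane. We show that exponentially many systems of choices nevertheless
give curves with a common bound on the derivative.

\begin{remark}
Smoothing a reducible compact curve while the K3 surface moves goes back to Bogomolov-Mumford and
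Mori-Mukai \cite{MM}. Curves made of a section and fibers are used in Bryan-Leung \cite{BL}.
Koike-Uehara \cite{KU} constructed K3 surfaces containing linear Levi-flat tori, and Lequen \cite{Lequen}
spread them to almost every K3 surface by using the dynamics of periods. We borrow this last idea.
The leaves of those tori give quasi-periodic Brody curves, whose orbit closures have zero entropy.
\end{remark}

\subsection{The case of projective manifolds}
In the opposite direction, we strengthen the conclusion of Gromov's conjecture from zero mean dimension
to finite entropy.

\begin{theorem}\label{theorem: projective}
Let $X\subset\C P^N$ be a projective manifold defined by equations of degree at most $d$.
If $X$ contains no rational curve, then
\[ h(\M(X):\C)\leq C(N,d), \]
where $C(N,d)<\infty$ depends only on $N$ and $d$.
In particular, a projective manifold has finite entropy if and only if it contains no rational curve.
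\end{theorem}

The proof uses the theorem of Liu-Wang-Wu. The new step is a gap phenomenon:
entropy above $C(N,d)$ already forces continuous parameters of positive density
(Proposition \ref{proposition: gap}).

\begin{problem}
The proof of Theorem \ref{theorem: projective} is algebraic, and it gives no upper bound for K3
surfaces without curves. Is their entropy finite? Is there a \textit{projective} manifold whose entropy
is finite and positive? We cannot answer these questions.
\end{problem}

\subsection{Organization of the paper}
Section 2 constructs the holomorphic discs which are the pieces of our curves.
Section 3 puts them together and proves Theorem \ref{theorem: local}.
Section 4 deduces Theorem \ref{theorem: K3}.
Section 5 is independent of Sections 2--4 and proves Theorem \ref{theorem: projective}.
Throughout, $D(a,r)\subset\C$ is the open disc of radius $r$ centered at $a$.


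\section{Holomorphic discs near an elliptic fiber}
\subsection{Coordinates}
We work in the setting of Theorem \ref{theorem: local}, and we shrink $S$ whenever necessary.
Write $E=\C/\Lambda$ with $\Lambda=\Z\tau\oplus\Z\lambda$. Let $x$ be the coordinate of $\C$, and let
$a_j\in\C$ represent the point $E\cap R_j$. We use three kinds of holomorphic charts of $\mathcal{X}$.

\textit{The node chart} $(u,v,s)$ is centered at $E\cap R_j$. In this chart $E=\{v=s=0\}$ and
$R_j=\{u=s=0\}$. We require that $u=x-a_j$ on $E$, and that $v|_{R_j}$ extends to an isomorphism
$R_j\cong\C\cup\{\infty\}$. We move the origin of $\C$ and multiply $x,u,v$ by large constants.
Then we can assume that the chart contains $\{|u|,|v|<2\}$, and that the closed discs
$\overline{D}(a_j,7)$ are disjoint and lie in the open parallelogram
$\{x_1\tau+x_2\lambda\mid 0<x_1,x_2<1\}$.

\textit{The cap chart} $(u',v',s)$ is defined near the disc $\{1\leq|v|\leq\infty\}\subset R_j$.
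In this chart $R_j=\{u'=s=0\}$, and $v'=1/v$ on $R_j$.

\textit{The main chart} $(x,y,s)$ takes values in $E\times\C\times S$. It is defined near
$E\setminus\bigcup_jD(a_j,1/2)$, it sends $x\in E$ to $(x,0,0)$, and it satisfies
\[ \Omega_s=dx\wedge dy. \]

The last two charts exist for the following reason. The curves $R_j\setminus E$ and
$E\setminus\bigcup R_j$ are open Riemann surfaces. Hence their normal bundles are trivial, and they have Stein
neighborhoods in $\mathcal{X}$ which retract holomorphically onto them (the theorems of Siu and
Docquier-Grauert; see \cite[Chapter 3]{Forstneric}). This gives product coordinates.
If $\Omega_s=m(x,y,s)\,dx\wedge dy$ in these coordinates, we replace $y$ by $\int_0^ym\,dy$.

\subsection{Two families of discs}
In this subsection we fix $j$, write $R=R_j$, and write $x$ for $x-a_j$.
Let $H$ be the Hilbert space of $L^2$ holomorphic functions on $D(0,3)$.
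Let $W$ be the Banach algebra of absolutely convergent Fourier series on the circle $|\zeta|=1$.
We have $W=W_+\oplus W_-$, where $W_+$ consists of the series in non-negative powers of $\zeta$ and $W_-$ of those in
negative powers. Their elements extend holomorphically to $|\zeta|<1$ and to $|\zeta|>1$ respectively.
We denote by $P_{\geq0}$, $P_{\geq1}$, $P_{<0}$ the projections onto the indicated powers.

\begin{lemma}\label{lemma: discs}
Let $\sigma\in\{0,1\}$. There is a holomorphic map
\[ (s,\alpha)\mapsto(\xi_1,\xi_2)\in(\C\oplus W_-)\times W_-, \]
defined near the origin of $S\times H$, which has the following properties.

{\rm(1)} It vanishes at the origin, and so does the partial derivative $\partial\xi_2/\partial\alpha$.

{\rm(2)} If $\Omega_s(R)\neq0$, then the loop given in the main chart by
\begin{equation}\label{eq: loop}
 x(\zeta)=\zeta+\xi_1(\zeta),\qquad y(\zeta)=\alpha(x(\zeta))+\xi_2(\zeta)
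\end{equation}
is the boundary value of a holomorphic disc $F^\sigma_{s,\alpha}:\{|\zeta|\leq1\}\to X_s$, which
depends continuously on $\alpha$.

{\rm(3)} As $(s,\alpha)\to0$, the disc $F^0_{s,\alpha}$ converges to $\{|x|\leq1\}\subset E$.
The disc $F^1_{s,\alpha}$ converges to the same disc with the bubble $R$ attached, and $F^1_{s,\alpha}(0)$
converges to the point $v=\infty$ of $R$.
\end{lemma}

\begin{proof}
Let $G_s$ be the transition map from the node chart to the main chart, and $G'_s$ the one from the
cap chart to the node chart. For $|u|$ near $1$ we have $G_0(u,0)=(u,0)$ and
\[ dG_0|_{(u,0)}(\dot u,\dot v)=(\dot u+m_1(u)\dot v,\ m_2(u)\dot v). \]
Here $\Omega_0=m_2(u)\,du\wedge dv$ along $E$. Hence $m_2$ extends to a holomorphic function without
zeros on $|u|<2$. By the holomorphic functional calculus in $W$, all the equations below are
holomorphic in the unknowns and in $(s,\alpha)$.

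\textit{The case $\sigma=0$.} We look for a disc $\ba=(\ba_1,\ba_2)\in W_+^2$ in the node chart, close to
$(\zeta,0)$. Set $(x,y):=G_s(\ba)$ on the unit circle. We impose $\ba_1(0)=0$ and
\begin{equation}\label{eq: outer}
 P_{\geq1}(x-\zeta)=0,\qquad P_{\geq0}(y-\alpha(x))=0.
\end{equation}
At $(s,\alpha)=0$ the linearization in $\ba$ is
\[ \dot\ba\mapsto\bigl(\dot\ba_1(0),\ P_{\geq1}(\dot\ba_1+m_1\dot\ba_2),\ m_2\dot\ba_2\bigr), \]
which is an isomorphism. The implicit function theorem gives $\ba$, and we define $\xi_1,\xi_2$ by
(\ref{eq: loop}). A variation of $\alpha$ at the origin gives $\dot\xi_2=P_{<0}(m_2\dot\ba_2-\dot\alpha)=0$.

\textit{The case $\sigma=1$.} The unknowns are a small number $t\in\C$ and $\ba,\bb,\bc\in W_+^2$ with
$\bb(0)=0$, close to $(\zeta,0)$, $(0,\zeta)$, $(0,\zeta)$ respectively. The disc will be
\begin{equation}\label{eq: bubble}
 \begin{cases}
 \ba(\zeta)+\bb(t/\zeta)\ \text{ in the node chart} & (|t|\leq|\zeta|\leq1),\\
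 \bc(\zeta/t)\ \text{ in the cap chart} & (|\zeta|\leq|t|).
 \end{cases}
\end{equation}
We impose (\ref{eq: outer}) on $(x,y):=G_s(\ba(\zeta)+\bb(t/\zeta))$. We also impose
\begin{equation}\label{eq: inner}
 \ba(t/v)+\bb(v)=G'_s(\bc(1/v))\quad(|v|=1),\qquad \bb_2'(0)=1,\qquad \bc_2(0)=0.
\end{equation}
These equations make sense also at $t=0$. We show that their linearization at $(s,\alpha)=0$, $t=0$ is
an isomorphism.

The linearization of the first equation in (\ref{eq: inner}) is
\[ \dot t\,v^{-1}\frac{\partial}{\partial u}+\bigl(\dot\ba(0)+\dot\bb(v)\bigr)-dG'_0\bigl(\dot\bc(1/v)\bigr). \]
The last two terms form the \v{C}ech coboundary of $TX_0|_R$ for the discs $|v|\leq1$ and $|v|\geq1$.
Contraction with $\Omega_0$ identifies the normal bundle of $R$ with $K_R$. Hence the cokernel of the
coboundary is $H^1(R,K_R)\cong\C$. It is generated by $v^{-1}\partial/\partial u$, whose contraction has a
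non-zero residue. The kernel is $H^0(R,TR)$, and $\dot\ba_2(0)$, $\dot\bb_2'(0)$, $\dot\bc_2(0)$ are linear
coordinates on it. In (\ref{eq: outer}) we have
\[ \dot x=\dot\ba_1+m_1(\dot\ba_2+\dot t/\zeta),\qquad \dot y=m_2(\dot\ba_2+\dot t/\zeta). \]
So the inhomogeneous linear system is uniquely solved in the following order.
The cohomology class of the first equation in (\ref{eq: inner}) determines $\dot t$.
The equation for $y$ determines $\dot\ba_2$.
Then (\ref{eq: inner}) determines $\dot\ba_1(0)$, $\dot\bb$ and $\dot\bc$.
Finally the equation for $x$ determines the rest of $\dot\ba_1$.

Thus the implicit function theorem applies. A variation of $\alpha$ at the origin gives $\dot t=0$, and then
$\dot\xi_2=0$ as before. If $t=0$ for some $(s,\alpha)$, then $\ba(0)+\bb$ and $\bc$ define a holomorphic sphere
in $X_s$ homologous to $R$, and so $\Omega_s(R)=0$. Hence $t\neq0$ in (2), and (\ref{eq: bubble}) is a
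holomorphic disc. Property (3) is clear from the formulas.
\end{proof}

\subsection{Principal parts and residues}
We need to keep track of both the position of a curve and its parametrization.
So we introduce a second function $\beta\in H$. Set
\[ B(x):=x+\int_0^x\beta\,dx,\qquad \psi:=P_{<0}\bigl(B(x(\zeta))\bigr). \]
Since $\xi_1$ is small, $x(\zeta)=\zeta+\xi_1(\zeta)$ is univalent on $|\zeta|>5/4$, and its inverse $\zeta(x)$ is
defined on $|x|>3/2$. Let $H_-$ be the space of bounded holomorphic functions on $|x|>7/4$ vanishing at
infinity, with the sup-norm. We define a holomorphic map $\Phi^\sigma_j$ from a neighborhood of the origin
of $S\times H^2$ to $H_-^2$ by
\[ \Phi^\sigma_j(s,\alpha,\beta)(x):=\Bigl(\xi_2(\zeta(x)),\ -\frac{d}{dx}\psi(\zeta(x))\Bigr). \]
It vanishes at the origin.

The meaning of this map is the following. Formula (\ref{eq: loop}) extends $F^\sigma_{s,\alpha}$
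holomorphically to $|\zeta|<5/2$. The function $Z(\zeta):=B(x(\zeta))-\psi(\zeta)$ also extends
holomorphically to $|\zeta|<5/2$, and it is uniformly close to $\zeta$.
Set $(\eta,g):=(\alpha,\beta)+\Phi_j^\sigma(s,\alpha,\beta)$. Then, near the circle $|x|=2$,
\begin{equation}\label{eq: meaning}
 F^\sigma_{s,\alpha}\text{ is the graph }y=\eta(x),\qquad dZ=(1+g(x))\,dx.
\end{equation}

For $\kappa>0$ we give $\C^2$ the Hermitian norm $|(\eta,g)|^2:=|\eta|^2+\kappa^2|g|^2$.
We regard $H^2$ and $H_-^2$ as spaces of $\C^2$-valued functions, with the corresponding norms.

\begin{lemma}\label{lemma: Lipschitz}
For every $\theta>0$ there are $\kappa,\delta>0$ such that, for all small $s$, the maps
$\Phi_j^\sigma(s,\cdot)$ are $\theta$-Lipschitz on the closed $\delta$-ball of $H^2$.
\end{lemma}

\begin{proof}
We have $\Phi^\sigma_j(0,0,\beta)=0$ for all $\beta$. By Lemma \ref{lemma: discs} (1), the derivative of
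$\Phi^\sigma_j(0,\cdot)$ at the origin is therefore of the form $(\dot\alpha,\dot\beta)\mapsto(0,T\dot\alpha)$.
Its norm is $\kappa\norm{T}$, which is less than $\theta/2$ for small $\kappa$. The derivative is continuous.
\end{proof}

The next lemma is the conservation law on which the construction rests.

\begin{lemma}\label{lemma: residues}
Suppose $\Omega_s(R_j)\neq0$ for all $j$. The residue of $\Phi^\sigma_j(s,\alpha,\beta)$, i.e.\ the coefficient
of $1/x$, is of the form $(q_j^\sigma,0)$, where $q_j^\sigma=q_j^\sigma(s)$ is independent of $(\alpha,\beta)$.
If {\rm(\ref{eq: balance})} holds, then
\begin{equation}\label{eq: neutral}
 \sum_{j=1}^k\bigl((1-p_j)q_j^0+p_jq_j^1\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
The second component is a derivative and has no residue. Cut the disc $F^\sigma_{s,\alpha}$ along $|x|=2$.
Then $2\pi i\,q_j^\sigma$ is the integral of $y\,dx$ over its boundary. When $\alpha$ moves along a segment, this
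boundary sweeps out a cylinder in the main chart. The closed form $\Omega_s$ vanishes on holomorphic discs, so its
integral over the cylinder is zero. Since $\Omega_s=-d(y\,dx)$, the residue does not change.

Take $\sigma_1,\dots,\sigma_k\in\{0,1\}$. Join the $k$ cut discs of these types by the graph of a small smooth
function $y$ over $E\setminus\bigcup D(a_j,2)$. We get a cycle homologous to $E+\sum\sigma_jR_j$, and Stokes'
theorem gives
\[ \Omega_s\Bigl(E+\sum_j\sigma_jR_j\Bigr)=2\pi i\sum_jq_j^{\sigma_j}. \]
Average this identity, giving weight $p_j$ to $\sigma_j=1$. The result is (\ref{eq: neutral}).
\end{proof}


\section{Constructing a subshift of positive entropy}
We call $a=a_j+n\tau+m\lambda$ $(n,m\in\Z)$ a \textit{site} of type $j$ in the column $n$.
A \textit{pattern} is a map $\sigma$ from the set of sites to $\{0,1\}$. For a given pattern we write
$\Phi_a:=\Phi_j^{\sigma(a)}(s,\cdot)$.

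Let $w$ be a $\C^2$-valued holomorphic function on the complement of the discs $\overline D(a,7/4)$.
At each site we decompose its Laurent series into the regular part and the principal part:
\[ w(a+x)=w_a^+(x)+w_a^-(x)\qquad(7/4<|x|<7). \]
We call $w$ a \textit{field} if $w_a^-\in H_-^2$ for all $a$. Let $\norm{w}$ be the supremum of the numbers
$\norm{w_a^+}_{H^2}$ and of the values of $|w|$ outside $\bigcup_aD(a,5)$.
A field is a \textit{solution} for the pattern $\sigma$ if
\[ \norm{w}\leq\delta\qquad\text{and}\qquad w_a^-=\Phi_a(w_a^+)\ \text{ for all sites }a. \]

We choose the constants in the following order. Lemma \ref{lemma: linear} below gives a constant $C_0$.
We apply Lemma \ref{lemma: Lipschitz} with $\theta=1/(2C_0)$ and fix $\kappa$. Then we take $\delta\leq1$ so
small that the same lemma and the smallness requirements of Subsection 3.3 hold. Next we choose a large integer
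$\ell_0$, and finally we take $s$ close to $0$. The constants $C,c,C_i,c_i$ in Subsections 3.1 and 3.2
depend only on $\tau$, $\lambda$ and the points $a_j$.

\begin{proposition}\label{proposition: patterns}
Let $s$ be as in Theorem \ref{theorem: local}, and let $Y$ be the set of patterns which have a solution.
For $\ell=\ell_0,2\ell_0,4\ell_0,\dots$, the patterns in $Y$ have at least $e^{\ell^2/10}$ different
restrictions to the block $0\leq n,m<\ell$.
\end{proposition}

Solutions have the following compactness property. The function $w_a^+=w-w_a^-$ is uniformly bounded on
$|x|=6$, so it stays in a fixed compact subset of $H^2$. Hence solutions are uniformly bounded, and their
equations pass to locally uniform limits.

\subsection{Fields on a cylinder}
Let $\ell,L$ be positive integers. In this subsection and the next we work on the cylinder
$\C/\Z\ell\lambda$, and we keep only the finitely many sites in the columns $0\leq n<L$.
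Write $x=x_1\tau+x_2\lambda$ with $x_1,x_2$ real. A field on the cylinder is further required to tend to $0$ as
$x_1\to-\infty$ and to stay bounded as $x_1\to+\infty$.

There is exactly one field with any prescribed principal parts in $H_-^2$. It is given by Cauchy integrals with
the kernel $(\pi/\ell\lambda)\cot(\pi x/\ell\lambda)$, plus a constant. Its limit at the right end is
$\pm2\pi i/\ell\lambda$ times the sum of the residues.

\begin{lemma}\label{lemma: linear}
There are $c_0,C_0>0$, independent of $\ell$ and $L$, with the following property. Let $n_0\in\R$ and
$\rho(x):=\exp(-c_0|x_1-n_0|/\ell)$. If all the residues of a field $w$ vanish, then
\[ \sum_a\rho(a)\norm{w_a^+}^2+\int_{(\bigcup D(a,4))^c}\rho|w|^2\leq C_0^2\sum_a\rho(a)\norm{w_a^-}^2. \]
\end{lemma}

\begin{proof}
We can treat the two components separately. The field decays exponentially at both ends and has a
single-valued primitive $U_0$. Let $\psi_a$ be the primitive of $w_a^-$ which vanishes at infinity.
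Take a cut-off function $\chi$ supported in $D(0,4)$ and equal to $1$ on $D(0,3)$. Then
\[ U:=U_0-\sum_a(\chi\psi_a)(x-a) \]
extends smoothly over the whole cylinder. We have $\partial U=w_a^+$ on $D(a,3)$ and $\partial U=w$ outside
$\bigcup D(a,4)$. The function $\bar\partial U$ is supported in the discs $D(a,4)$, and
$|\bar\partial U|\leq C\norm{w_a^-}$ there.

On each circle $x_1=\mathrm{const}$, Wirtinger's inequality gives
$|\oint U\,d\bar U|\leq C\ell\oint|\nabla U|^2$. By Stokes' theorem,
\[ \Bigl|\int\rho\,(|\partial U|^2-|\bar\partial U|^2)\Bigr|
 =\frac12\Bigl|\int d\rho\wedge U\,d\bar U\Bigr|
 \leq Cc_0\int\rho\,(|\partial U|^2+|\bar\partial U|^2). \]
For small $c_0$ this gives $\int\rho|\partial U|^2\leq3\int\rho|\bar\partial U|^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma: shadowing}
There is a constant $C_1$ with the following property. Fix a pattern on the cylinder. Suppose that a field
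$\tilde w$ and elements $v_a$ of the closed $\delta$-ball of $H^2$ satisfy
\[ \tilde w_a^-=\Phi_a(v_a),\qquad \norm{\tilde w_a^+-v_a}\leq\varepsilon,\qquad
 \norm{\tilde w}+C_1\ell\varepsilon\leq\delta. \]
Then the pattern has a solution $w$ with $\norm{w-\tilde w}\leq C_1\ell\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}$ be the nearest point projection of $H^2$ onto its closed $\delta$-ball. It is $1$-Lipschitz.
For a family $v'=(v'_a)$ in $H^2$, let $Tv'$ be the family of regular parts of the field whose principal parts
are $\Phi_a(\mathrm{pr}\,v'_a)$. By Lemma \ref{lemma: residues}, the difference of two such fields has no
residues. By Lemma \ref{lemma: linear} and the choice of $\theta$, the map $T$ is a $1/2$-contraction for each
of the norms $\norm{v'}_\rho^2:=\sum\rho(a)\norm{v'_a}^2$.

Let $v^*$ be its fixed point and $w$ the corresponding field, so that $w_a^+=v_a^*$.
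Since $\sum\rho(a)\leq C\ell^2$, we have
\[ \norm{v^*-v}_\rho\leq2\norm{Tv-v}_\rho\leq C\ell\varepsilon\qquad\text{for every }n_0. \]
Apply Lemma \ref{lemma: linear} to $w-\tilde w$ and let $n_0$ vary. With the mean value inequality this gives
$\norm{w-\tilde w}\leq C_1\ell\varepsilon$. Hence $\norm{w}\leq\delta$ and $\mathrm{pr}\,v_a^*=v_a^*$.
So $w$ is a solution.
\end{proof}

\subsection{Doubling the cylinder}
The constant in Lemma \ref{lemma: shadowing} grows with $\ell$, while $s$ has to stay fixed.
We therefore apply the lemma only to errors which are much smaller than $1/\ell$.
The pigeonhole principle provides such errors at a very small cost in entropy.

\begin{proof}[Proof of Proposition \ref{proposition: patterns}]
Set $k_j(n):=\lfloor(n+1)\ell_0p_j\rfloor-\lfloor n\ell_0p_j\rfloor$.
For $\ell=2^\nu\ell_0$ and $L\geq\ell^2$, we construct a set $\mathcal A_\ell$ of patterns on $\C/\Z\ell\lambda$
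with the following properties.

(i) Each $\sigma\in\mathcal A_\ell$ takes the value $1$ at exactly $2^\nu k_j(n)$ sites of type $j$ in the
column $n$.

(ii) Each $\sigma\in\mathcal A_\ell$ has a solution $w^\sigma$ with
$\norm{w^\sigma}\leq\delta/4+2/\ell_0-2/\ell$.

(iii) $|\mathcal A_\ell|\geq e^{\ell L/10}$.

\noindent
We assume $\ell_0\geq8/\delta$, so that the bound in (ii) is less than $\delta/2$.

\textit{The first cylinder.} Let $\mathcal A_{\ell_0}$ consist of all patterns satisfying (i).
For large $\ell_0$ we have $\ell_0/5\leq k_1(n)\leq4\ell_0/5$. Hence
\begin{equation}\label{eq: seed}
 |\mathcal A_{\ell_0}|\geq\prod_{n=0}^{L-1}\binom{\ell_0}{k_1(n)}\geq2^{\ell_0L/5}.
\end{equation}
Set $\varepsilon_s:=\max_{j,\sigma}\norm{\Phi_j^\sigma(s,0)}$. This tends to $0$ as $s\to0$.
For a pattern in $\mathcal A_{\ell_0}$, let $\tilde w$ be the field with principal parts $\Phi_a(0)$.
It is the sum of the fields produced by the individual columns. The field of the column $n$ has norm at most
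$C(\ell_0)\varepsilon_s$. It converges exponentially to $0$ on the left, and to a fixed multiple of $(Q_n,0)$ on the
right, where $(Q_n,0)$ is the sum of its residues. By (\ref{eq: neutral}),
\[ \Bigl|\sum_{n=0}^{n_1-1}Q_n\Bigr|
 =\Bigl|\sum_j\bigl(\lfloor n_1\ell_0p_j\rfloor-n_1\ell_0p_j\bigr)(q_j^1-q_j^0)\Bigr|\leq C\varepsilon_s
 \qquad(0\leq n_1\leq L). \]
Therefore $\norm{\tilde w}\leq C'(\ell_0)\varepsilon_s$, uniformly in $L$, in the $p_j$ and in the pattern.
If $s$ is small, Lemma \ref{lemma: shadowing} with $v_a=0$ gives (ii).

\textit{From $\ell$ to $2\ell$.} Let $\Gamma$ be the line $\R\tau$. Its $2$-neighborhood is disjoint from the
discs $D(a,5)$, so $|w^\sigma|\leq1$ there. We claim that $\mathcal A_\ell$ can be divided into at most
$\exp(C_2L\log^2\ell)$ classes in such a way that
\begin{equation}\label{eq: close}
 |w^\sigma-w^{\sigma'}|\leq\ell^{-3}\quad\text{on the $1$-neighborhood of }\Gamma
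\end{equation}
whenever $\sigma$ and $\sigma'$ are in the same class.
By (i), the function $w^\sigma-w^{\sigma'}$ tends to $0$ at both ends. The Schwarz lemma on the two half-cylinders
bounds it by $2e^{-c\ell}$ where $x_1\notin[-\ell^2,L+\ell^2]$. So (\ref{eq: close}) is automatic there.
The rest of the neighborhood is covered by $O(L)$ discs of radius $3/2$ centered on $\Gamma$.
On each disc it is enough to prescribe $O(\log\ell)$ Taylor coefficients, each to $O(\log\ell)$ digits.
This proves the claim.

Let $(\sigma,\sigma')$ be an ordered pair in one class. We define a pattern on $\C/2\Z\ell\lambda$ by using
$\sigma$ on $0<x_2<\ell$ and $\sigma'$ on $\ell<x_2<2\ell$. Let $\mathcal A_{2\ell}$ be the set of all these
patterns. It satisfies (i). Define $\hat w$ in the same way from $w^\sigma$ and $w^{\sigma'}$, and set
$J:=w^\sigma-w^{\sigma'}$. The function $\hat w$ has the jumps $J$ and $-J$ along $\Gamma$ and $\Gamma+\ell\lambda$.
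For the appropriate orientation of $\Gamma$, the Cauchy integral
\[ e(x):=\frac1{2\pi i}\int_\Gamma\frac{\pi/\ell\lambda}{\sin(\pi(x'-x)/\ell\lambda)}\,J(x')\,dx' \]
is $2\ell\lambda$-periodic and has the same jumps. The kernel decays exponentially along $\Gamma$ on the scale
$\ell$. Hence $e$ tends to $0$ at both ends, and (\ref{eq: close}) gives
\[ |e|\leq C\ell^{-3}\log\ell. \]
(If $x$ is close to one of the two lines, we push the contour away from the pole.)

Thus $\tilde w:=\hat w-e$ is a field on the doubled cylinder. Its principal parts are $\Phi_a(v_a)$, where
$v_a:=\hat w_a^+$, and $\norm{\tilde w_a^+-v_a}\leq C\ell^{-3}\log\ell$.
If $\ell_0$ is large, Lemma \ref{lemma: shadowing} gives a solution whose norm is at most
\[ \max(\norm{w^\sigma},\|w^{\sigma'}\|)+C\ell^{-2}\log\ell\leq\delta/4+2/\ell_0-1/\ell. \]
This is (ii) for $2\ell$.

The Cauchy-Schwarz inequality gives $|\mathcal A_{2\ell}|\geq|\mathcal A_\ell|^2\exp(-C_2L\log^2\ell)$, i.e.
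\[ \frac{\log|\mathcal A_{2\ell}|}{2\ell L}\geq\frac{\log|\mathcal A_\ell|}{\ell L}-\frac{C_2\log^2\ell}{2\ell}. \]
For large $\ell_0$, the sum of the losses over $\ell=\ell_0,2\ell_0,\dots$ is less than $(\log2)/5-1/10$.
With (\ref{eq: seed}) this proves (iii).

\textit{Passing to the plane.} Fix $\ell=2^\nu\ell_0$, and let $\mathcal P$ be the set of $\ell\times\ell$
blocks which occur in $Y$. There is a number $r$, independent of $L$, such that every $\ell\times\ell$ block of a
pattern in $\mathcal A_\ell$ belongs to $\mathcal P$ if it lies in the columns $r\leq n<L-r$.
Indeed, otherwise one block outside $\mathcal P$ would occur arbitrarily far from the first and last columns.
Lift the corresponding solutions to $\C$ and translate them by $\Lambda$. By compactness a subsequence converges to a
solution on the plane whose pattern contains that block, which is a contradiction. Hence
\[ e^{\ell L/10}\leq|\mathcal A_\ell|\leq2^{2k\ell(r+\ell)}\,|\mathcal P|^{L/\ell}. \]
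Let $L\to\infty$. We get $|\mathcal P|\geq e^{\ell^2/10}$.
\end{proof}

\subsection{From patterns to Brody curves}
\begin{proof}[Proof of Theorem \ref{theorem: local}]
Let $\sigma\in Y$, and let $w=(\eta,g)$ be a solution for it. Write $w_a^+=(\alpha_a,\beta_a)$.
Let $F_a:=F^{\sigma(a)}_{s,\alpha_a}$ and $Z_a$ be the disc and the function associated with these data in
Section 2. By the maximum principle, $|w|\leq C(\delta+\varepsilon_s)$ outside the discs $D(a,2)$.
Since $\delta$ and $s$ are small, the graph of $\eta$ over this region lies in the main chart, close to $E$, and
$|g|<1/2$ there. Similarly $|dZ_a/d\zeta-1|<1/2$ for $|\zeta|<9/4$.

Remove each disc $D(a,2)$ from the plane, and glue in the $\zeta$-disc bounded by the curve $|x(\zeta)|=2$ by
the map $x=a+x(\zeta)$. We get a simply connected Riemann surface $\Sigma$. We call the complement of the
new discs its main part. By (\ref{eq: meaning}), the graph of $\eta$ and the discs $F_a$ form a holomorphic map
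$F:\Sigma\to X_s$. The forms $(1+g)dx$ and $dZ_a$ form a holomorphic $1$-form $\vartheta$ on $\Sigma$.
The metric $|\vartheta|$ is flat, and it is complete because it is uniformly comparable to $|dx|$ and $|d\zeta|$ on the
respective pieces. Hence $z:=\int\vartheta$ is a biholomorphism from $\Sigma$ onto $\C$. We normalize it by $z=0$ at
$x=0$, and set
\[ f_\sigma:=F\circ z^{-1}:\C\to X_s. \]
The derivative of $\eta$ is uniformly bounded on the main part. The functions $\alpha_a$ stay in a compact subset
of $H$, so the derivatives of the $F_a$ are also uniformly bounded. Therefore $f_\sigma\in\M_c(X_s)$ for a constant
$c=c(s)$ independent of $\sigma$.

It remains to separate these curves. Let $Q$ be the parallelogram $0\leq x_1,x_2\leq\ell$.
The corresponding part of $\Sigma$ is contained in $\{|z|\leq C_3\ell\}$, where $C_3$ is independent of $\ell$ and
$\sigma$. Suppose that $f_\sigma$ and $f_{\sigma'}$ are $\varepsilon$-close on this disc, where $\varepsilon>0$ is a
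small constant independent of $\ell$. Identify the surfaces $\Sigma$ and $\Sigma'$ of the two patterns by
their coordinates $z$.

Let $x$ move in the connected set $Q\setminus\bigcup D(a,3)\subset\Sigma$, starting from $0$.
As long as the corresponding point $x'$ of $\Sigma'$ is in the main part, the main chart shows that $x'-x$ is within
$C\varepsilon$ of $\Lambda$. By continuity $|x'-x|\leq C\varepsilon$, and so $x'$ never leaves the main part.
Thus, for each site $a\in Q$, the circle $|x-a|=3$ in $\Sigma$ corresponds to a curve in $\Sigma'$ close to
$|x'-a|=3$. The two curves bound the same region of the $z$-plane. If $\sigma(a)=1$ and $\sigma'(a)=0$, then on this
region $f_\sigma$ passes near the point $v=\infty$ of a section $R_j$, while $f_{\sigma'}$ stays near $E$
(Lemma \ref{lemma: discs} (3)). This is impossible. By symmetry $\sigma=\sigma'$ at all sites in $Q$.

Now Proposition \ref{proposition: patterns} gives $e^{\ell^2/10}$ curves which are $\varepsilon$-separated on a
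square of side $2C_3\ell$. Therefore
\[ c^2\,h(\M(X_s):\C)=h(\M_c(X_s):\C)\geq\frac1{40C_3^2}>0. \qedhere \]
\end{proof}


\section{Periods of K3 surfaces}
We refer to Huybrechts \cite{Huybrechts} for the standard facts on K3 surfaces and their lattices.
Let $\mathbb L=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. The period of a marked K3 surface is the
oriented positive plane $P\subset\mathbb L\otimes\R$ spanned by $\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$.
Every oriented positive plane is a period, and the period map of a Kuranishi family is a local isomorphism.
Two K3 surfaces are isomorphic if their periods are in the same $O(\mathbb L)$-orbit.
We use the following consequence of Ratner's theory.

\begin{theorem}[Verbitsky \cite{Verbitsky}, as corrected in the erratum]\label{theorem: Verbitsky}
Let $P$ be an oriented positive plane.

{\rm(1)} If $P\cap\mathbb L=0$, then the $O(\mathbb L)$-orbit of $P$ is dense in the period domain.

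{\rm(2)} If $P\cap\mathbb L=\Z v$ with $v\neq0$, then the closure of the orbit contains all oriented positive
planes which contain $v$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem: K3}]
Let $P$ be a period of $X$. We distinguish three cases by the rank of $P\cap\mathbb L$.

If the rank is $2$, then $X$ has Picard number $20$ and is projective. It contains a rational curve
\cite{MM}, and (\ref{eq: rational}) applies.

Suppose that the rank is $0$. Let $X_0$ be the Kummer surface of a product $E\times E'$ of elliptic curves,
fibered over $E'/\{\pm1\}$. Two of the $2$-torsion points of $E$ give disjoint sections $R_1,R_2$.
The intersection matrix of $E,R_1,R_2$ has determinant $4$, so these $(1,1)$-classes are linearly independent.
Hence
\[ s\mapsto(\Omega_s(E),\Omega_s(R_1),\Omega_s(R_2))\in\C^3 \]
is a submersion which vanishes at $s=0$. Consider the small $s$ for which $\Omega_s(R_1)$ and $\Omega_s(R_2)$
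are linearly independent over $\R$ and (\ref{eq: balance}) holds with some $p_1,p_2\in(1/4,3/4)$.
They form a non-empty open set. By Theorem \ref{theorem: Verbitsky} (1), $X$ is isomorphic to $X_s$ for one of
them, and Theorem \ref{theorem: local} applies.

Suppose that $P\cap\mathbb L=\Z v$ with $v\neq0$. The group $O(\mathbb L)$ acts transitively on the primitive
vectors of a given square, so $v^\perp$ contains a copy of $U$. Choose a real vector $u_0$ orthogonal to
$v$ and to this copy, with $u_0^2=v^2$. Let $X_0$ be the K3 surface with $[\Omega_0]=v+iu_0$. Its N\'eron-Severi
lattice contains $U$, so it has an elliptic fibration with a smooth fiber $E$ and a section $R$.
The classes $E,R$ are linearly independent and orthogonal to $v,u_0$.

The oriented positive planes containing $v$ are given by $v+iu$, where $u$ runs over the real quadric
$\{u\cdot v=0,\ u^2=v^2\}$. On this quadric the map $u\mapsto(u\cdot E,u\cdot R)\in\R^2$ is a submersion at
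$u_0$ and vanishes there. Hence the conditions
\[ u\cdot R\neq0,\qquad \frac14<-\frac{u\cdot E}{u\cdot R}<\frac34 \]
define a non-empty open subset of every neighborhood of $u_0$ in the quadric. The corresponding surfaces $X_s$
satisfy the hypotheses of Theorem \ref{theorem: local} with $k=1$. By Theorem \ref{theorem: Verbitsky} (2),
$X$ is isomorphic to one of them.
\end{proof}


\section{Discretization and finiteness of entropy}
\subsection{Review of rate distortion dimension}
We use the distance $\mathbf d(f,g):=\max_{z\in[0,1]^2}\mathrm{dist}(f(z),g(z))$ on $\M_c(X)$, and we write
$T^uf:=f(\cdot+u)$. Let $\mu$ be a $\C$-invariant probability measure on $\M_c(X)$, and let $\mathbf f$ be a
random curve with law $\mu$. For $\eta>0$ set
\[ R(\mu,\eta):=\lim_{k\to\infty}\frac1{k^2}\inf I(\mathbf f;\mathbf Y). \]
Here $I$ is the mutual information, and the infimum is taken over the random measurable families
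$\mathbf Y=(\mathbf Y_u)_{u\in[0,k)^2}$ in $\M_c(X)$ satisfying
\[ \mathbb E\int_{[0,k)^2}\mathbf d(T^u\mathbf f,\mathbf Y_u)\,du<k^2\eta. \]
The (upper) \textit{rate distortion dimension} of $\mu$ is $\limsup_{\eta\to0}R(\mu,\eta)/\log(1/\eta)$.

\begin{theorem}[{Liu-Wang-Wu \cite[Theorem A]{LWW}}]\label{theorem: LWW}
If a projective manifold $X$ contains no rational curve, then for every $c>0$ every $\C$-invariant probability
measure on $\M_c(X)$ has rate distortion dimension $0$.
\end{theorem}

Theorem \ref{theorem: projective} follows from (\ref{eq: rational}), Theorem \ref{theorem: LWW} and the next
proposition.

\begin{proposition}\label{proposition: gap}
There are constants $C(N,d)$ and $c$ with the following property. Let $X\subset\C P^N$ be defined by equations of
degree at most $d$. If $h(\M(X):\C)>C(N,d)$, then $\M_c(X)$ has a $\C$-invariant probability measure of positive
rate distortion dimension.
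\end{proposition}

\subsection{Proof of Proposition \ref{proposition: gap}}
We can assume that $X$ is the common zero set of forms $P_1,\dots,P_r$ of degree exactly $d\geq1$.
In the following lemma the constants depend only on $N$. Its important point is that the degree of the
inequalities does not grow with $n$.

\begin{lemma}\label{lemma: algebraic}
There are constants $C,c$ such that, for every large integer $n$, there is a collection of at most $e^{Cn^2}$
compact sets $\mathcal Z$ of polynomial maps $F:\C\to\C^{N+1}$ of degree at most $Cn^2$ with the following
properties.

{\rm(1)} Each $\mathcal Z$ is defined by at most $Cn^2$ non-strict real polynomial inequalities of degree at most
$2d$ in the coefficients of $F$.

{\rm(2)} Each $F\in\mathcal Z$ has no zero on $[0,n]^2$. On this square the map $[F]$ to $\C P^N$ satisfies
$|d[F]|\leq c$, and its distance from $X$ tends to $0$ uniformly as $n\to\infty$.

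{\rm(3)} Every $f\in\M(X)$ is within $1/n$ of some such $[F]$ on $[0,n]^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $D(0,6n)$ and supported in $D(0,6n+1)$, with derivatives bounded
independently of $n$. For $f\in\M(X)$ set
\[ \varphi(z):=\int_\C\bigl(\log|z-\zeta|-\log|\zeta|\bigr)\,\chi(\zeta)\,|df|^2(\zeta)\,d\vol(\zeta). \]
On $D(0,6n)$ we have $\Delta\varphi=2\pi|df|^2$, so $f$ has a holomorphic lift $\tilde f$ to $\C^{N+1}$ with
$\log|\tilde f|=\varphi$. We have $|\nabla\varphi|\leq Cn$, and hence $|\varphi|\leq Cn^2$ on this disc. By Cauchy's
estimate, the Taylor polynomial $F$ of $\tilde f$ of a suitable degree $Cn^2$ satisfies
\begin{equation}\label{eq: Taylor}
 |F-\tilde f|\leq e^{-n}|\tilde f|\quad\text{on }D(0,2n).
\end{equation}

The derivatives of $|df|^2$ of each order are uniformly bounded, and the third derivatives of $\log|z|$ are
integrable at infinity. Hence $|\nabla^3\varphi|\leq C$. For $b\in\Z^2\cap[0,n]^2$ set
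\[ g_b(z):=n_0+n_1(z-b)+n_2(z-b)^2, \]
where $n_0\in\Z$ and $n_1,n_2\in\Z[i]$ are nearest to $\varphi(b)$, $2\varphi_z(b)$ and $\varphi_{zz}(b)$
respectively. Then $|\varphi-\mathrm{Re}\,g_b|\leq C$ on $D(b,3)$. For adjacent points $b,b'$ the function
$\mathrm{Re}(g_b-g_{b'})$ is bounded on $D(b',2)$, so $g_b$ determines $g_{b'}$ up to a bounded number of
possibilities. The number of possibilities for $g_0$ is polynomial in $n$. Thus at most $e^{Cn^2}$ systems $(g_b)$
occur as $f$ varies.

For each system, define $\mathcal Z$ by the following inequalities for all $b$:
\begin{gather*}
 \int_{D(b,2)}|e^{-g_b}F|^2\leq C',\qquad |e^{-g_b}F|^2\geq1/C'\ \text{ on }b+\mathcal N,\\
 \int_{D(b,2)}\sum_i|P_i(e^{-g_b}F)|^2\leq1/n.
\end{gather*}
Here $C'$ is a large constant, and $\mathcal N$ is a finite subset of $D(0,1)$, so dense that the first two
conditions imply $|e^{-g_b}F|^2\geq1/(2C')$ on $D(b,1)$. The set $\mathcal Z$ is compact and satisfies (1).
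Cauchy's estimate gives (2). For large $n$, the polynomial in (\ref{eq: Taylor}) belongs to the set $\mathcal Z$
of its system. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: gap}]
\textit{Step 1: Discretization.} Set $\Lambda:=\frac12\Z^2$ and $\Lambda_n:=\Lambda\cap[0,n)^2$.
By Tsukamoto \cite[Lemma 2.1]{T1}, two Brody curves in $\C P^N$ are equal if they agree on a lattice of density
greater than $2$. So $f\mapsto f|_\Lambda$ is a $\Z^2$-equivariant topological embedding of $\M(X)$, and the entropy
can be computed from the values on $\Lambda_n$.

Embed $\C P^N$ in $[-1,1]^m$, $m:=(N+1)^2$, by the real coordinates of the Hermitian matrix $FF^*/|F|^2$.
Set $M:=4mn^2$, and let $p(F)\in[-1,1]^M$ be the list of the coordinates of $[F]$ at the points of $\Lambda_n$.
For $I\subset\{1,\dots,M\}$, let $p_I$ consist of the coordinates of $p$ in $I$.
Suppose $h(\M(X):\C)>h_0$. By Lemma \ref{lemma: algebraic} (3), there is $0<\varepsilon<1$ such that, for
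infinitely many $n$, the union of the sets $p(\mathcal Z)$ contains at least $e^{h_0n^2}$ points with mutual sup-distances
greater than $\varepsilon$.

\textit{Step 2: A projection of large volume.}\footnote{The counting in this step is the classical method of
Vitushkin's variations; see Yomdin-Comte \cite{YC}.}
The fiber $\mathcal Z\cap p_I^{-1}(y)$ is cut out of $\mathcal Z$ by quadratic equations. Replace each inequality
$G\geq0$ defining $\mathcal Z$ by an equation $G=t^2$ with a new variable $t$. Then the fiber is a projection of a real
algebraic set given by equations of degree at most $2d$ in $O(n^2)$ variables. A real algebraic set given by
equations of degree at most $D$ in $\nu$ variables has at most $D(2D-1)^{\nu-1}$ connected components (Milnor
\cite{Milnor}). Hence the fiber has at most $(4d)^{Cn^2}$ components.

Consider a translate of the grid of closed cubes of side $\varepsilon$ in $\R^M$. For each cube meeting
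$p(\mathcal Z)$, choose a face of minimal dimension which meets $p(\mathcal Z)$. The affine span of this face is given
by fixing the coordinates in some set $I$ at a grid value $y$. By minimality, $p(\mathcal Z)$ avoids the relative
boundary of the face. So some component of $\mathcal Z\cap p_I^{-1}(y)$ is mapped into the relative interior of the
face. This component determines the face, and the face belongs to $2^{|I|}$ cubes. Therefore the number of cubes
meeting $p(\mathcal Z)$ is at most
\[ (4d)^{Cn^2}\sum_I2^{|I|}\,\#\{\text{grid values }y\in p_I(\mathcal Z)\}. \]
The average of the last cardinality over the translates of the grid is $\varepsilon^{-|I|}\vol(p_I(\mathcal Z))$,
where $\vol$ is the $|I|$-dimensional volume. Summing over $\mathcal Z$, we get
\[ e^{h_0n^2}\leq e^{C_4n^2}\max_{\mathcal Z,I}\varepsilon^{-|I|}\vol(p_I(\mathcal Z)), \]
where $C_4$ depends only on $N$ and $d$.

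We set $C(N,d):=C_4+1$ and take $h_0=C(N,d)$. Then there are $\mathcal Z$ and $I$ with
$\vol(p_I(\mathcal Z))\geq e^{n^2}\varepsilon^{|I|}$. This volume is at most $2^{|I|}$. Hence
\[ |I|\geq\gamma n^2\quad\text{with }\gamma:=1/\log(2/\varepsilon),\qquad \vol(p_I(\mathcal Z))\geq\varepsilon^M. \]
Using a Borel section of $p_I$, choose a random element $\mathbf F_n\in\mathcal Z$ such that $p_I(\mathbf F_n)$ is
uniformly distributed on $p_I(\mathcal Z)$. Quantize the coordinates by any grid of mesh $\eta<1$. Each value then has
probability at most $\eta^{|I|}\varepsilon^{-M}$. So the Shannon entropy of the quantized vector $p(\mathbf F_n)$
is at least
\begin{equation}\label{eq: Shannon}
 n^2\bigl(\gamma\log(1/\eta)-C_5\bigr),\qquad C_5:=4m\log(1/\varepsilon).
\end{equation}
Note that $\mathbf F_n$ does not depend on $\eta$.

\textit{Step 3: An invariant measure.} We follow Misiurewicz \cite{Misiurewicz}. Extend $[\mathbf F_n]$ from
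$[0,n]^2$ to a Lipschitz map on $\C$ by the nearest point projection onto the square. Let $\nu_n$ be the average of the
laws of its translates by $\Z^2\cap[0,n)^2$. These measures live on one compact space of Lipschitz maps. A
subsequence converges to a $\Z^2$-invariant measure $\nu$, which is supported on $\M_c(X)$ by
Lemma \ref{lemma: algebraic} (2).

For a given $\eta$, choose the grid so that its boundaries are $\nu$-null. Fix $k$, and tile the plane by translates
of $[0,k)^2$ in the $k^2$ periodic ways given by $\Z^2/k\Z^2$. By the subadditivity and the concavity of Shannon
entropy, (\ref{eq: Shannon}) is at most $(n/k)^2$ times the $\nu_n$-entropy of the quantized values on
$\Lambda_k$, plus $o(n^2)$. In the limit, the $\nu$-entropy of the quantized values on $\Lambda_k$ is at least
\begin{equation}\label{eq: block}
 k^2\bigl(\gamma\log(1/\eta)-C_5\bigr).
\end{equation}

Let $\mathbf g$ have the law $\nu$, and let $U,V$ be uniformly distributed on $[0,1]^2$, all three being independent.
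The law $\mu$ of $\mathbf f:=T^U\mathbf g$ is $\C$-invariant. Let $\mathbf Y$ be a family on $[0,k+2)^2$ as in the
definition of $R(\mu,\eta)$. We take it conditionally independent of $(\mathbf g,U,V)$ given $\mathbf f$. Then
\[ I(\mathbf f;\mathbf Y)=I((\mathbf g,U,V);\mathbf Y)\geq I(\mathbf g;(\mathbf Y,U,V)). \]
For $z\in\Lambda\cap[2,k+2)^2$ we have $\mathbf g(z)=(T^{z-U-V}\mathbf f)(V)$, and we estimate this value by
$\mathbf Y_{z-U-V}(V)$. The expected sum of the errors is at most $4(k+2)^2\eta$.
So the indices of the quantized values and of the quantized estimates differ by an integer vector with $O(k^2)$ entries
and expected $\ell^1$-norm $O(k^2)$. Such a vector has entropy $O(k^2)$, uniformly in $\eta$.
With (\ref{eq: block}) this gives
\[ I(\mathbf f;\mathbf Y)\geq k^2\bigl(\gamma\log(1/\eta)-C_6\bigr), \]
where $C_6$ is independent of $k$ and $\eta$. Therefore the rate distortion dimension of $\mu$ is at least $\gamma>0$.
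\end{proof}


\end{document}
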